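\documentclass[11pt,a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{co}[thm]{Corollary}
\newtheorem{re}[thm]{Remark}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{claim}{Claim}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathcal{C}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Mid}{Mid}
\DeclareMathOperator{\CAT}{CAT}

\begin{document}

\title{Uniformly convex Ptolemy spaces are $\CAT(0)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a geodesic space satisfying the Ptolemy inequality is $\CAT(0)$ as soon as it is uniformly convex with a monotone modulus, however weak this modulus may be. More precisely, a geodesic Ptolemy space is $\CAT(0)$ if and only if all its blow-ups are uniquely geodesic. No assumption on compactness, completeness, dimension or extendability of geodesics is made. This extends the theorem of Foertsch, Lytchak and Schroeder on Busemann convex Ptolemy spaces and shows that the failure of uniqueness of geodesics, which they discovered, is the only obstruction to nonpositive curvature once limits of rescalings are taken into account. The key step is a doubling inequality which upgrades an arbitrary modulus of convexity to a quadratic one.\\

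\noindent {\em MSC: 53C23, 51F99 (primary), 46B20, 54E35 (secondary)}\\

\noindent {\em Keywords}: Ptolemy inequality, $\CAT(0)$ space, uniform convexity, uniform uniqueness of geodesics.
\end{abstract}

\section{Introduction}

The Ptolemy inequality
\begin{equation}\label{eq-pt}
|xz|\,|yw|\le |xy|\,|zw|+|xw|\,|yz|,
\end{equation}
where $|xy|$ denotes the distance between $x$ and $y$, is one of the oldest four-point conditions in geometry. Metric spaces in which it holds for all quadruples are called Ptolemy spaces. Every $\CAT(0)$ space is of this kind, and a basic problem about them concerns the converse:
\begin{quotation}
\sl Which geodesic Ptolemy spaces are $\CAT(0)$?
\end{quotation}
The converse holds for normed spaces by a theorem of Schoenberg \cite{Sch52}, for Riemannian and Finsler manifolds \cite{Kay63,BFW09}, and for a large class of simplicial complexes \cite{BMW10}. In all these cases the space has a prescribed infinitesimal structure.

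General geodesic spaces were first treated by Foertsch, Lytchak and Schroeder \cite{FLS07}. They embedded an arbitrary Ptolemy space into a complete geodesic one, and so obtained geodesic Ptolemy spaces that are not even uniquely geodesic. On the positive side, they showed that proper geodesic Ptolemy spaces are uniquely geodesic and that Busemann convex Ptolemy spaces are $\CAT(0)$. Whether properness alone implies the $\CAT(0)$ condition was left open, see also \cite{FS11}. Later work recovered particular features of $\CAT(0)$ spaces, such as rigidity under crystallographic actions \cite{FS11} or a flat strip theorem for spaces homeomorphic to a strip \cite{MS13}. Esp\'{\i}nola and Nicolae \cite{EN11} proved that a continuous midpoint map forces strict convexity, and that a uniformly continuous one yields fixed point theorems known for $\CAT(0)$ spaces.

Our point of departure is the analysis of the Lion-Man game by Kohlenbach, L\'opez-Acedo and Nicolae \cite{KLN}. There, uniqueness of geodesics is given a uniform version, which is derived from uniform convexity with a monotone modulus. The success of the lion is then quantified in two families of domains by separate arguments: uniformly uniquely geodesic spaces with convex distance functions, and Ptolemy spaces. It is natural to ask how much room there is between $\CAT(0)$ spaces and the Ptolemy spaces that enjoy such a uniformity.

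We show that there is none, provided the uniformity does not deteriorate at small scales. A geodesic Ptolemy space is $\CAT(0)$ if and only if it is uniformly convex with some monotone modulus, and if and only if its blow-ups are uniquely geodesic. The closest earlier result is \cite[Theorem 1.3]{FLS07}, where midpoints are assumed to depend on the endpoints with the sharp Euclidean Lipschitz constant. Here any scale-invariant modulus of continuity suffices, and the sharp constant is part of the conclusion. The theorem holds in every dimension, finite or not. It does not settle the question for arbitrary proper spaces, but reduces it to the uniqueness of geodesics in blow-ups.

The main idea is as follows. Suppose that the distance to a point $q$ is almost affine on a segment, and push both ends of the segment towards $q$. By the Ptolemy inequality, the points of the old segment are then quantitatively far from being between the new ends. A second application of the inequality shows that, up to a quadratic error, this defect is at most the sum of the defects caused by moving one end at a time. Near an endpoint of the segment, this leads to an inequality $\kappa(2\sigma)\le 2\kappa(\sigma)+14\sigma^2$ for a function $\kappa$ dual to the modulus of convexity. A function that is $o(\sigma)$ and obeys this inequality must be $O(\sigma^2)$.

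The paper is organized as follows. Section \ref{sec-main} contains the definitions, the main result, Theorem \ref{thm-main}, and its consequences. In Section \ref{sec-quad} we prove the doubling inequality. In Section \ref{sec-flat} we run the same argument with sharp constants and deduce a flat strip theorem. The proof of the main result is completed in Section \ref{sec-proof}, and the last section discusses the role of the hypotheses.

\section{Uniform convexity and curvature of Ptolemy spaces}\label{sec-main}

This section fixes the terminology, states the main result and reduces it to a single implication.

\subsection{Basic notions and concepts}

We refer to \cite{BH99} for geodesic spaces and ultralimits. Geodesics have unit speed, and a {\it line} is a geodesic defined on $\R$. We write $d_q$ for the distance function to $q$, and $[x,y]$ for a geodesic segment from $x$ to $y$. A {\it midpoint map} assigns to each pair $(y,z)$ a midpoint $m(y,z)$. By \cite[II.1.9]{BH99}, a geodesic space is $\CAT(0)$ if and only if
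\begin{equation}\label{eq-cn}
2|qx|^2+2|px|^2\le |pq|^2+|p'q|^2
\end{equation}
for all points $p,p',q$ and every midpoint $x$ of $p$ and $p'$.

For $x\in[y,z]$, the Ptolemy inequality gives $|qx||yz|\le |qy||xz|+|qz||xy|$. Thus, in a geodesic Ptolemy space, {\it distance functions are convex} along all geodesics. In particular, local geodesics are geodesics, since along them the distance to the initial point is convex, $1$-Lipschitz and has initial slope $1$.

\begin{de}[\cite{Leu07,KLN}]
A geodesic space is {\it uniformly convex} with modulus $\eta:(0,2]\times(0,\infty)\to(0,1]$ if the inequalities $|qy|\le r$, $|qz|\le r$ and $|yz|\ge\eps r$ imply that $|qm|\le(1-\eta(\eps,r))r$ for every midpoint $m$ of $y$ and $z$. The modulus is {\it monotone} if it is nonincreasing in $r$.
\end{de}

The next notion is a scale-invariant form of the uniform uniqueness of geodesics from \cite{KLN}. For $\delta>0$ and $y\ne z$, put
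\[
\Mid_\delta(y,z)=\left\{w:\max\{|wy|,|wz|\}<\left(\tfrac12+\delta\right)|yz|\right\}.
\]

\begin{de}
A geodesic space $X$ is {\it infinitesimally uniformly uniquely geodesic} if for all $x\in X$ and $\eps>0$ there exist $\delta>0$ and a neighborhood $U$ of $x$ such that $\diam\Mid_\delta(y,z)\le\eps|yz|$ for all distinct $y,z\in U$.
\end{de}

Fix a nonprincipal ultrafilter $\omega$ on $\N$. A {\it blow-up} of $X$ at $x$ is the ultralimit of a sequence of pointed rescaled spaces $(\lambda_jX,x_j)$, where $\lambda_j\to\infty$ and $x_j\to x$. Ultralimits of geodesic Ptolemy spaces are again geodesic Ptolemy spaces.

Two classical theorems enter the proof, and only through the following lemma.

\begin{lem}\label{lem-md}
Let $Z$ be a Ptolemy space, $\Omega\subseteq\R^2$ an open rectangle and $f:\Omega\to Z$ a Lipschitz map. Suppose that each curve $t\mapsto f(s,t)$ is a geodesic and that $g(f(s,t))=t$ for some $1$-Lipschitz function $g$ on $Z$. Then for almost every $(s,t)$ there is $J=J(s,t)\ge0$ such that
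\[
|f(s+s_1,t+t_1)\,f(s+s_2,t+t_2)|=\sqrt{J^2(s_1-s_2)^2+(t_1-t_2)^2}+o\Big(\sum_i(|s_i|+|t_i|)\Big).
\]
\end{lem}
\begin{proof}
By Kirchheim's theorem \cite{Kir94}, at almost every point such an expansion holds with the square root replaced by $N(s_1-s_2,t_1-t_2)$, where $N$ is a seminorm. This seminorm inherits the Ptolemy inequality, so $N^2$ is a quadratic form by Schoenberg's theorem \cite{Sch52}. Since $N(0,1)=1$ and $N(s_1,t_1)\ge|t_1|$, the form has no mixed term.
\end{proof}

\subsection{The main result}

\begin{thm}\label{thm-main}
For a geodesic Ptolemy space $X$ the following are equivalent:
\begin{itemize}
\item[(i)] $X$ is $\CAT(0)$;
\item[(ii)] $X$ is uniformly convex with a monotone modulus;
\item[(iii)] $X$ is infinitesimally uniformly uniquely geodesic;
\item[(iv)] every blow-up of $X$ is uniquely geodesic;
\item[(v)] $X$ has a midpoint map $m$ with the following property: for all $x\in X$ and $\eps>0$ there exist $\delta>0$ and a neighborhood $U$ of $x$ such that $|m(y,z)\,m(y',z')|\le\eps|yz|$ whenever $y,z\in U$ and $|yy'|,|zz'|\le\delta|yz|$.
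\end{itemize}
\end{thm}

\begin{co}\label{co-classes}
A geodesic Ptolemy space is $\CAT(0)$ in each of the following cases:
\begin{itemize}
\item[(a)] it is $p$-uniformly convex in the sense of \cite{NS11}, for some $p$ and some parameter;
\item[(b)] it has a locally Lipschitz midpoint map;
\item[(c)] every point has a neighborhood which is $\CAT(K)$ for some $K\in\R$.
\end{itemize}
\end{co}
\begin{proof}
In case (a) there is a modulus of uniform convexity that does not depend on $r$. Case (b) falls under (v), and in case (c) all blow-ups are $\CAT(0)$.
\end{proof}

Case (b) contains Busemann convex spaces, and thus \cite[Theorem 1.3]{FLS07}. For the spaces studied in \cite{EN11} we obtain the following.

\begin{co}
If a geodesic Ptolemy space has a uniformly continuous midpoint map, then all its asymptotic cones are $\CAT(0)$.
\end{co}
\begin{proof}
Subdividing geodesics, we find $C$ such that $|m(y,z)\,m(y',z')|\le 1+C(|yy'|+|zz'|)$ for all $y,z,y',z'$. Hence $m$ induces a Lipschitz midpoint map on each asymptotic cone.
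\end{proof}

The next lemma is a quantitative version of the computation behind \cite[Theorem 1.2]{FLS07} and the strict convexity theorem of \cite{EN11}.

\begin{lem}\label{lem-jump}
Let $0<\eps\le2$ and $0<s\le\eps^2/32$. In a geodesic Ptolemy space, suppose that $|qy|,|qz|\le1$ and $|yz|\ge\eps$. Take $y'\in[y,q]$ and $z'\in[z,q]$ with $|yy'|=s|qy|$ and $|zz'|=s|qz|$. Let $m$ be a midpoint of $y,z$ and $m'$ a midpoint of $y',z'$. If $|mm'|\le\eps|yz|/8$, then $|qm|<1-s^2$.
\end{lem}
\begin{proof}
Suppose that $|qm|\ge1-s^2$, and put $h=|yz|$ and $h'=|y'z'|\ge h-2s$. The Ptolemy inequality for $q,m,y',z'$ gives $h'(1-s^2)\le(1-s)(|my'|+|mz'|)$. Therefore
\[
|my'|+|mz'|\ge(1+s)h',\qquad\text{while}\qquad |m'y|+|m'z|\ge h .
\]
In each of these sums the two terms differ by at most $2s$. Hence
\[
|my'||m'y|+|mz'||m'z|\ge\tfrac12(1+s)hh'-2s^2 .
\]
By the Ptolemy inequality, each product on the left is at most $hh'/4+s|mm'|$. Since $h\le2$, we obtain $|mm'|\ge hh'/4-s\ge h^2/4-2s>\eps h/8$, a contradiction.
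\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}, except for (iii)$\Rightarrow$(i)]
It is standard that (i) implies (ii), (iv) and (v). We show that each of these conditions implies (iii).

If (iii) fails at $x$ for some $\eps$, there are $y_j,z_j\to x$ with $\diam\Mid_{1/j}(y_j,z_j)>\eps|y_jz_j|$. Rescaling by $1/|y_jz_j|$ gives a blow-up in which two points have distinct midpoints. So (iv) implies (iii).

Now assume (ii) or (v), and fix $x$ and $\eps\le2$. Let $\delta\le1/2$, let $y,z$ be close to $x$, and suppose that $w,w'\in\Mid_\delta(y,z)$ satisfy $|ww'|>\eps|yz|$. Put $r=(\frac12+\delta)|yz|$, so that $|ww'|\ge\eps r$. There is $\theta>0$, depending only on $x$ and $\eps$, such that a midpoint of $w$ and $w'$ is within $(1-\theta)r$ of both $y$ and $z$. Under (ii), take $\theta=\eta(\eps,1)$. Under (v), rescale so that $r=1$ and apply Lemma \ref{lem-jump} to the pair $w,w'$, once with $q=y$ and once with $q=z$. Here $s$ is chosen so small that (v) guarantees the hypothesis on $|mm'|$, and $\theta=s^2$. In both cases $1\le(1-\theta)(1+2\delta)$, which is impossible for $\delta=\theta/2$.
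\end{proof}

\section{A quadratic modulus of convexity}\label{sec-quad}

In this section and the next we fix a function $\delta:(0,\infty)\to(0,\infty)$. We denote by $\C$ the class of all geodesic Ptolemy spaces in which
\[
\diam\Mid_{\delta(\eps)}(y,z)\le\eps|yz|\qquad\text{for all }\eps>0\text{ and all }y\ne z .
\]
Spaces in $\C$ are uniquely geodesic. The class is closed under rescaling and, because the inequality defining $\Mid_\delta$ is strict, under ultralimits. In particular, in an ultralimit of spaces from $\C$, every geodesic segment is a limit of geodesic segments, and limits of convex $1$-Lipschitz functions are convex. All spaces below belong to $\C$.

\subsection{Isosceles triangles and excess}

For a convex function $g$ and $x\ne w$, let $\partial g(x;w)$ be the initial slope of $g$ along the geodesic from $x$ to $w$. We use the nonnegative quantities
\[
e(n;x,w)=|xn|+|nw|-|xw|,\qquad D(q;x,w)=|qw|-|qx|-|xw|\,\partial d_q(x;w).
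\]
If $|qx|=|qw|>0$, we call $(q;x,w)$ an {\it isosceles triangle} and put $c(q;x,w)=-\partial d_q(x;w)\ge0$, with $c=0$ when $x=w$. In the Euclidean plane, $c$ is the cosine of the base angle and equals $|xw|/(2|qx|)$. Define
\[
\kappa(\sigma)=\sup\frac{|xw|}{|qx|}\big(\sigma-c(q;x,w)\big),\qquad\sigma\ge0,
\]
the supremum being taken over all isosceles triangles in all spaces of $\C$. This Legendre transform is modelled on the duality between the moduli of convexity and smoothness of Banach spaces \cite{Lin63}. Clearly, $0\le\kappa(\sigma)\le2\sigma$.

\begin{lem}\label{lem-small}
$\kappa(\sigma)/\sigma\to0$ as $\sigma\to0$.
\end{lem}
\begin{proof}
Let $0<\eps\le2$ and $s=\min\{\eps^2/32,\,\eps\delta(\eps/8)/4\}$. Consider an isosceles triangle $(q;y,z)$ with $|qy|=1$ and $|yz|\ge\eps$, and take $m,m'$ as in Lemma \ref{lem-jump}. The point $m'$ is within $|yz|/2+2s$ of $y$ and of $z$, so $m,m'\in\Mid_{\delta(\eps/8)}(y,z)$. The lemma gives $|qm|<1-s^2$, and convexity yields $c(q;y,z)\ge2s^2/|yz|\ge s^2$. Thus $\kappa(\sigma)\le\eps\sigma$ for $\sigma\le s^2$.
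\end{proof}

We first estimate the excess created by moving one end of a segment.

\begin{lem}\label{lem-one}
Let $n$ be an interior point of $[x,w]$, $t=|xn|$ and $0\le\sigma\le1/2$.
\begin{itemize}
\item[(a)] Let $|xx'|\le\sigma t$ and choose $m\in[x',w]$ with $|xm|=t$. Then $c(x;n,m)\le\sigma$ and $e(n;x',w)\le t\kappa(\sigma)$.
\item[(b)] Let $|ww'|\le\sigma|nw|$ and choose $m\in[x,w']$ with $|xm|=t$. Then $c(x;n,m)\le2\sigma$ and $e(n;x,w')\le t(\kappa(\sigma)+4\sigma^2)$. Moreover,
\begin{equation}\label{eq-cross}
e(n;x,w')\,|nw|+e(m;x,w)\,|mw'|\le|nm|\,|ww'| .
\end{equation}
\end{itemize}
\end{lem}
\begin{proof}
In both cases such a point $m$ exists, and we may assume that $\rho=|nm|>0$. Write $c=c(x;n,m)$ and $G=e(m;x,w)=|mw|-|nw|$. The function $d_x+d_w$ attains its minimum at $n$, so $\partial d_w(n;m)\ge c$. By convexity, $G\ge c\rho$.

(a) The Ptolemy inequality $|x'n||xm|\le|x'm||xn|+\rho|xx'|$ gives $|x'n|-|x'm|\le\sigma\rho$. Hence
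\[
0\le e(n;x',w)=|x'n|-|x'm|-G\le\rho(\sigma-c)\le t\kappa(\sigma).
\]

(b) Put $E=e(n;x,w')=|nw'|-|mw'|$. The Ptolemy inequality for $n,m,w,w'$ reads
\[
(|mw'|+E)(|nw|+G)\le|nw||mw'|+\rho|ww'|,
\]
which implies \eqref{eq-cross}. As $|mw'|\ge(1-\sigma)|nw|$, we get $0\le E\le\rho(\sigma-(1-\sigma)c)$. So $c\le2\sigma$, and $\rho\le2t$ gives $E\le\rho(\sigma-c)+\sigma c\rho\le t\kappa(\sigma)+4\sigma^2t$.
\end{proof}

\subsection{The doubling inequality}

We now move both ends of a segment towards a third point.

\begin{lem}\label{lem-two}
Let $q,x,w$ be distinct points with $|qx|=1$. Put $h=|xw|$, $B=|qw|$ and $D=D(q;x,w)$. Let $0<\sigma\le1/2$ satisfy $\sigma h\le B$. For small $t>0$, take $n\in[x,w]$, $x'\in[x,q]$ and $w'\in[w,q]$ with
\[
|xn|=t,\qquad|xx'|=\sigma t,\qquad|ww'|=\sigma(h-t),
\]
and put $E_1=e(n;x',w)$ and $E_2=e(n;x,w')$. Then
\begin{equation}\label{eq-two}
2\sigma h-(1+\sigma)D-2\sigma\big(\sigma h+|B-1|\big)\le\liminf_{t\to0}\frac{E_1+E_2}{t}+\sigma^2\big(1+|\partial d_w(x;q)|\big).
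\end{equation}
\end{lem}
\begin{proof}
Let $E=e(n;x',w')$. Substituting $|x'w'|=|x'n|+|nw'|-E$ into the Ptolemy inequality $|x'w'||qn|\le|x'n||qw'|+|nw'||qx'|$, we find
\[
E\,|qn|\ge|x'n|\big(|qn|-|qw'|\big)+|nw'|\big(|qn|-|qx'|\big).
\]
Since $|qn|=1+t(B-1-D)/h+o(t)$, we have
\[
|qn|-|qw'|=1-B+\sigma h+o(1),\qquad|qn|-|qx'|=\frac th\,(B-1-D+\sigma h)+o(t).
\]
Also, $|x'n|/t$ and $|nw'|/(h-t)$ lie in $[1-\sigma,1+\sigma]$. It follows that $\liminf_{t\to0}E/t$ is at least the left side of \eqref{eq-two}.

Next, put $\alpha=|x'w|-h$ and $\alpha'=|xw'|-h$. By the definitions,
\[
E=E_1+E_2+M,\qquad\text{where}\quad M=h+\alpha+\alpha'-|x'w'| .
\]
The Ptolemy inequality for $x,x',w,w'$ gives $(h+\alpha)(h+\alpha')\le h|x'w'|+\sigma^2th$, that is, $hM\le\sigma^2th-\alpha\alpha'$. As $|\alpha'|\le\sigma h$, we obtain $M\le\sigma^2t+\sigma|\alpha|$. Finally, $\alpha/t\to\sigma\,\partial d_w(x;q)$.
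\end{proof}

\begin{thm}\label{thm-quad}
For $0<\sigma\le1$ we have $\kappa(\sigma)\le7\sigma^2$. Consequently, every isosceles triangle satisfies
\begin{equation}\label{eq-quad}
c(q;x,w)\ge\frac{|xw|}{28\,|qx|}.
\end{equation}
\end{thm}
\begin{proof}
Let $0<\sigma\le1/2$. Take an isosceles triangle $(q;x,w)$ with $|qx|=1$, $h=|xw|>0$ and $c=c(q;x,w)<2\sigma$. Then $B=1$, $h\le2$ and $D=ch\le4\sigma$, so the left side of \eqref{eq-two} is at least $h(2\sigma-c)-8\sigma^2$. By Lemma \ref{lem-one}, the right side is at most $2\kappa(\sigma)+6\sigma^2$. Taking the supremum over all such triangles gives
\begin{equation}\label{eq-doubling}
\kappa(2\sigma)\le2\kappa(\sigma)+14\sigma^2 .
\end{equation}
Iterating this, for $0<\sigma\le1$ and $j\in\N$ we get
\[
\frac{\kappa(\sigma)}{\sigma}\le\frac{\kappa(2^{-j}\sigma)}{2^{-j}\sigma}+7\sigma\sum_{i=1}^j2^{-i}.
\]
Letting $j\to\infty$ and using Lemma \ref{lem-small} proves the first assertion. The second follows by taking $\sigma=|xw|/(14|qx|)$ in the definition of $\kappa$.
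\end{proof}

\begin{co}\label{co-lip}
Let $0<t<h=|ou|$ and $|uu'|\le(h-t)/2$. If $n\in[o,u]$ and $n'\in[o,u']$ are at distance $t$ from $o$, then $|nn'|\le112\,(t/h)\,|uu'|$.
\end{co}
\begin{proof}
Put $\sigma=|uu'|/(h-t)$. If $t\le h/2$, Lemma \ref{lem-one}(b) and \eqref{eq-quad} give $|nn'|\le56\sigma t$, which suffices. If $t>h/2$, apply Lemma \ref{lem-one}(a) with $x=u$, $x'=u'$ and $w=o$. By \eqref{eq-quad}, we obtain $m\in[o,u']$ with $|nm|\le28\sigma(h-t)=28|uu'|$. Since $|mn'|=\big||om|-t\big|\le|nm|$, we conclude that $|nn'|\le56|uu'|$.
\end{proof}

\section{Radial projections and flat strips}\label{sec-flat}

The goal of this section is to replace the constant in Corollary \ref{co-lip} by the Euclidean one and to derive a flat strip theorem for the class $\C$.

\subsection{The sharp constant for radial projections}

Given a point $o$ and a geodesic $\alpha:[0,l]\to Z$, let $H(s,t)$ be the point of $[o,\alpha(s)]$ at distance $t$ from $o$, where $0<t<\min d_o\circ\alpha$. Let $\Lambda$ be the least constant such that
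\begin{equation}\label{eq-Lambda}
|H(0,t)\,H(l,t)|\le\Lambda\int_0^l\frac{t}{|o\,\alpha(s)|}\,ds
\end{equation}
for all $Z\in\C$ and all such $o$, $\alpha$ and $t$. Subdividing $\alpha$ and using Corollary \ref{co-lip}, we see that $\Lambda\le112$. In particular, $H$ is Lipschitz.

\begin{lem}\label{lem-excess}
Let $n$ be an interior point of $[o,u]$, $t=|on|$ and $r=|nu|$. If $|uu'|\le\sigma r$ with $0<\sigma\le1/2$, then
\[
e(n;o,u')\le\frac{1+\sigma}{(1-\sigma)^3}\cdot\frac{\Lambda\sigma^2}{2}\min\{t,r\}.
\]
\end{lem}
\begin{proof}
Let $\alpha:[0,l]\to Z$ be the geodesic from $u$ to $u'$. Put $n_s=H(s,t)$, $r_s=|o\alpha(s)|-t$ and $e_s=e(n;o,\alpha(s))=|n\alpha(s)|-r_s$. Then $|r_s-r|\le\sigma r$ and, by \eqref{eq-Lambda},
\[
|nn_s|\le\frac{\Lambda ts}{(1-\sigma)(t+r)} .
\]
For $s<s'$ we have $|n_{s'}\alpha(s)|\ge r_s$. So the Ptolemy inequality for $n,n_{s'},\alpha(s),\alpha(s')$ yields
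\[
(r_{s'}+e_{s'})\,r_s\le(r_s+e_s)\,r_{s'}+|nn_{s'}|\,(s'-s).
\]
Divide by $r_sr_{s'}$ and sum over partitions of $[0,l]$ with mesh tending to $0$. As $e_0=0$, we get
\[
\frac{e_l}{r_l}\le\frac{\Lambda t\,l^2}{2(1-\sigma)^3r^2(t+r)} .
\]
It remains to use $l\le\sigma r$, $r_l\le(1+\sigma)r$ and $tr/(t+r)\le\min\{t,r\}$.
\end{proof}

\begin{lem}\label{lem-sharp}
Let $(q_j,x_j,w_j)$ be triples of distinct points, and put $h_j=|x_jw_j|$. Suppose that
\[
\frac{h_j}{|q_jx_j|}\to0,\qquad\frac{|q_jw_j|-|q_jx_j|}{h_j}\to0,\qquad\partial d_{w_j}(x_j;q_j)\to0 .
\]
Then
\[
D(q_j;x_j,w_j)\ge\frac{1-o(1)}{\Lambda+1}\cdot\frac{h_j^2}{|q_jx_j|}.
\]
\end{lem}
\begin{proof}
We drop the index $j$, rescale so that $|qx|=1$, and apply Lemma \ref{lem-two} with $\sigma=h/(\Lambda+1)$. By Lemma \ref{lem-excess}, used with $(o,u)=(w,x)$ and with $(o,u)=(x,w)$, each of $E_1/t$ and $E_2/t$ is at most $(1+O(\sigma))\Lambda\sigma^2/2$. Thus \eqref{eq-two} gives
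\[
(1+\sigma)D\ge2\sigma h-(\Lambda+1)\sigma^2-o(h^2)=\frac{h^2}{\Lambda+1}-o(h^2).\qedhere
\]
\end{proof}

\begin{pro}\label{pro-radial}
$\Lambda\le1$.
\end{pro}
\begin{proof}
Fix $o$ and $\alpha$. Lemma \ref{lem-md} applies to $H$ with $g=d_o$. Let $(s,t)$ be a point where its conclusion holds with $J>0$. For $\xi\searrow0$ put
\[
u=\alpha(s),\quad u'=\alpha(s+\xi),\quad n=H(s,t),\quad n'=H(s+\xi,t),\quad\rho=|nn'|=J\xi+o(\xi).
\]
Let $r=|nu|$, and note that $|n'u'|\to r$. Write $G=e(n';o,u)=|n'u|-|nu|$ and $E=e(n;o,u')=|nu'|-|n'u'|$. By \eqref{eq-cross},
\begin{equation}\label{eq-upper}
E+G\le(1+o(1))\,\frac{\rho\,\xi}{r}.
\end{equation}
In particular, $E$ and $G$ are $o(\rho)$. The functions $d_o+d_u$ and $d_o+d_{u'}$ attain their minima at $n$ and $n'$, respectively. Therefore
\[
G\ge D(o;n,n')+D(u;n,n'),\qquad E\ge D(o;n',n)+D(u';n',n).
\]

We check that Lemma \ref{lem-sharp} applies to these four terms. Its first two conditions are clear from the above. For the third, consider the convex function $\varphi(\tau)=|n'\,H(s,t+\tau)|$. For fixed $\eps>0$,
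\[
\varphi(\pm\eps\xi)-\varphi(0)=\big(\sqrt{J^2+\eps^2}-J\big)\xi+o(\xi).
\]
By convexity, both one-sided derivatives of $\varphi$ at $0$ have absolute value at most $\eps/(2J)+o(1)$. As $\eps$ is arbitrary, $\partial d_{n'}(n;o)$ and $\partial d_{n'}(n;u)$ tend to $0$. The same reasoning for $\tau\mapsto|n\,H(s+\xi,t+\tau)|$ takes care of $\partial d_n(n';o)$ and $\partial d_n(n';u')$. Hence
\[
E+G\ge(1-o(1))\,\frac{2\rho^2}{\Lambda+1}\left(\frac1t+\frac1r\right).
\]
Comparing with \eqref{eq-upper}, we obtain
\[
J(s,t)\le\frac{\Lambda+1}{2}\cdot\frac{t}{|o\,\alpha(s)|}.
\]
This holds almost everywhere, and for almost every $t$ the curve $H(\cdot,t)$ has length $\int_0^lJ(s,t)\,ds$. So \eqref{eq-Lambda} holds with $(\Lambda+1)/2$ in place of $\Lambda$ for almost every $t$, and by continuity for every $t$. By minimality, $\Lambda\le(\Lambda+1)/2$. Since $\Lambda$ is finite, $\Lambda\le1$.
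\end{proof}

\subsection{Flat strips}

We call two lines $\gamma_0,\gamma_1$ {\it parallel} if $\sup_t|\gamma_0(t)\gamma_1(t)|<\infty$. For geodesic Ptolemy spaces homeomorphic to a strip, the following statement is due to Miao and Schroeder \cite{MS13}.

\begin{pro}\label{pro-strip}
Let $\gamma_0,\gamma_1$ be parallel lines in $Z\in\C$. After a shift of the parameter of $\gamma_1$, there exist $\rho\ge0$ and an isometric embedding $\psi$ of the Euclidean strip $\R\times[0,\rho]$ into $Z$ with $\psi(t,0)=\gamma_0(t)$ and $\psi(t,\rho)=\gamma_1(t)$.
\end{pro}
\begin{proof}
We regard $Z$ as a subspace of its ultrapower $Z^\omega\in\C$. On $Z^\omega$ consider the $1$-Lipschitz function $B=\lim_\omega(d_{\gamma_0(j)}-j)$, whose restriction to $Z$ is the Busemann function of $\gamma_0$. For $v\in Z$ and $t>-B(v)$, let $\phi_t(v)\in Z^\omega$ be the limit of the points of $[v,\gamma_0(j)]$ at distance $j-t$ from $\gamma_0(j)$. Then $t\mapsto\phi_t(v)$ is a geodesic and $B(\phi_t(v))=-t$. By Proposition \ref{pro-radial},
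\begin{equation}\label{eq-flow}
|\phi_t(v)\,\phi_t(v')|\le|vv'|\qquad\text{whenever }B>-t\text{ on }[v,v'].
\end{equation}

Clearly, $\phi_t(\gamma_0(u))=\gamma_0(t)$ for $t>u$. Apply Corollary \ref{co-lip} with apex $v=\gamma_1(u)$ and endpoints $\gamma_1(j)$ and $\gamma_0(j)$. It shows that $\phi_t(v)=\gamma_1(u+t+B(v))$. Hence $B$ decreases with unit speed along $\gamma_1$. After a shift of the parameter, $B(\gamma_1(t))=-t$ and $\phi_t(\gamma_1(u))=\gamma_1(t)$ for $t>u$.

Let $\rho$ be the infimum of the distances between points of $\gamma_0$ and points of $\gamma_1$, and let $\eps>0$. Inequality \eqref{eq-flow} for the reversed lines provides pairs $\gamma_0(u),\gamma_1(u')$ at distance less than $\rho+\eps$ with $u$ arbitrarily negative. Applying \eqref{eq-flow} to these pairs and letting $\eps\to0$, we get $|\gamma_0(t)\gamma_1(t)|=\rho$ for all $t$. We may assume that $\rho>0$.

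Let $\psi(t,\cdot)$ be the geodesic from $\gamma_0(t)$ to $\gamma_1(t)$. For $t>t_0+\rho$, the map $\phi_t$ is nonexpansive on $[\gamma_0(t_0),\gamma_1(t_0)]$ and preserves the distance between its ends. Since $Z^\omega$ is uniquely geodesic, $\phi_t(\psi(t_0,r))=\psi(t,r)$. As $t_0$ is arbitrary, each $\psi(\cdot,r)$ is a line and $B(\psi(t,r))=-t$. Thus $\psi$ is Lipschitz, and Lemma \ref{lem-md} applies with $g=-B$ and $J=1$. Integrating along straight segments, we find that $\psi$ is $1$-Lipschitz for the Euclidean metric.

Finally, let $(t,r)$ be an interior point of the strip and let $u,v>0$ be small. The points
\[
(t-u,r),\qquad(t,r+v),\qquad(t+v,r),\qquad(t,r-u)
\]
form an isosceles trapezoid, so they give equality in \eqref{eq-pt}. The map $\psi$ preserves the lengths of the two diagonals and does not increase those of the sides. By the Ptolemy inequality in $Z$, it preserves the lengths of the sides as well. Together with the mirror configurations, this shows that $\psi$ is a local isometry on the open strip. It therefore maps straight segments of the open strip to local geodesics, which are geodesics. By continuity, $\psi$ is an isometric embedding.
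\end{proof}

\section{Proof of the main result}\label{sec-proof}

It remains to prove that (iii) implies (i) in Theorem \ref{thm-main}. Assume (iii), and let $x$ be a midpoint of $p,p'\in X$ and $q\in X$. We have to verify \eqref{eq-cn}, and we may suppose that $l=|px|$ and $R=|qx|$ are positive. For each $\eps>0$, let $\delta(\eps)$ be the number provided by (iii) at the point $x$, and let $\C$ be the corresponding class. Every blow-up of $X$ at $x$ belongs to $\C$.

By a {\it model} we mean a space $Z\in\C$ together with a line $\gamma$ and $1$-Lipschitz functions $a,a',b:Z\to\R$ such that:
\begin{itemize}
\item[(M1)] $a(\gamma(t))=-t$, $a'(\gamma(t))=t$ and $b(\gamma(0))=0$;
\item[(M2)] $b$ is convex, and for all $z\in Z$ and $t>0$ there is $z'$ with $|zz'|=t$ and $b(z')=b(z)-t$;
\item[(M3)] $Ra-lb$ is $|pq|$-Lipschitz and $Ra'-lb$ is $|p'q|$-Lipschitz.
\end{itemize}

Models exist. Take the ultralimit of $(jX,x)$, the limit $\gamma$ of a geodesic from $p'$ through $x$ to $p$, and the limits $a,a',b$ of $j(d_p-l)$, $j(d_{p'}-l)$, $j(d_q-R)$. Then (M1) and (M2) are clear. Expanding $|y_jp||z_jq|\le|y_jq||z_jp|+|y_jz_j||pq|$ to first order in $1/j$ gives
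\[
Ra(y)+lb(z)\le lb(y)+Ra(z)+|pq||yz|,
\]
and similarly for $p'$. This is (M3).

We use two operations on models. First, we may rescale the metric and the three functions by a common factor, and take ultralimits with base points $\gamma(0)$. Second, we may replace $\gamma$ by a parallel line, after adding constants to $a,a',b$. Indeed, a $1$-Lipschitz function on a Euclidean strip that equals $\pm t$ on one boundary line equals $\pm t$ everywhere. So (M1) is preserved, by Proposition \ref{pro-strip}.

In a model, let $P$ be the union of all lines parallel to $\gamma$. Define
\[
k=\sup\frac{b(z)-b(y)}{|yz|}\in[0,1],
\]
where the supremum is taken over all models and all distinct $y,z\in P$.

\begin{claim}
There is a model containing a subset $F\subseteq P$ isometric to $\R$ or $\R^2$, with $\gamma(t)=te\in F$ and $b(v)=k\langle w,v\rangle$ for $v\in F$, where $e,w$ are unit vectors.
\end{claim}
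\begin{proof}[Proof of Claim]
Take models and points $y_j,z_j\in P$ for which the quotient tends to $k$. By the two operations, we may assume that $y_j=\gamma_j(0)$ and $|y_jz_j|=1$. By Proposition \ref{pro-strip}, $z_j$ lies on a line at constant distance at most $1$ from $\gamma_j$. In the ultralimit we thus obtain $y,z\in P$ with $b(z)-b(y)=k|yz|$ and $|yz|=1$.

Let $S\subseteq P$ be the flat strip, possibly of width zero, between the lines through $y$ and $z$. The function $b$ is $k$-Lipschitz on $S$, so it is affine with slope $k$ on $[y,z]$. Replace $\gamma$ by the parallel line in $S$ through the midpoint of $[y,z]$, and blow up at this midpoint. Then $S$ becomes a Euclidean line or plane $F\subseteq P$. On $F$, the function $b$ is $k$-Lipschitz and has slope $k$ along an entire line. Hence it is linear, with gradient of norm $k$.
\end{proof}

We show next that $k=1$. Suppose that $k<1$, and work in the model given by the claim. The Busemann function $\beta(z)=\lim_{T\to\infty}(d_{Tw}(z)-T)$ is convex and $1$-Lipschitz, and it equals $-\langle w,\cdot\rangle$ on $F$. So $f=b+k\beta$ is convex and vanishes on $F$. By (M2), there are points $y_j^\pm$ at distance $1$ from $\gamma(\pm j)$ with $f(y_j^\pm)\le k-1$. Therefore $f\le k-1$ on $[y_j^-,y_j^+]$.

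Apply Corollary \ref{co-lip} twice, moving one end of $[\gamma(-j),\gamma(j)]$ at a time. For large $j$, we find a geodesic $\eta_j:[-j/2,j/2]\to[y_j^-,y_j^+]$ with $|\eta_j(t)\gamma(t)|\le C$ for all $t$, where $C=224$. Put $y_j=\eta_j(0)$.

Fix $T\ge2C$ with $7C^2/T<1-k$. For $T'>T$, the point $Tw$ lies on $[0,T'w]$. Lemma \ref{lem-one}(a) and Theorem \ref{thm-quad} give
\[
e(Tw;y_j,T'w)\le T\kappa(C/T)\le7C^2/T .
\]
Letting $T'\to\infty$, we get $d_{Tw}(y_j)\le T+\beta(y_j)+7C^2/T$. Consequently,
\[
b(Tw)-b(y_j)=k\big(T+\beta(y_j)\big)-f(y_j)\ge k\,d_{Tw}(y_j)+\Big(1-k-\frac{7C^2}{T}\Big).
\]
In the ultrapower of the model, the geodesics $\eta_j$ define a line parallel to $\gamma$. So $y=(y_j)$ and $Tw$ are distinct points of $P$ there, and $b(Tw)-b(y)>k\,d_{Tw}(y)$. This contradicts the definition of $k$. Thus $k=1$.

On $F$ we now have $b=\langle w,\cdot\rangle$. Also $a=-\langle e,\cdot\rangle$ and $a'=\langle e,\cdot\rangle$, by (M1) and because these functions are $1$-Lipschitz. Condition (M3) becomes
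\[
\|Re+lw\|\le|pq|,\qquad\|Re-lw\|\le|p'q| .
\]
By the parallelogram law, $2R^2+2l^2\le|pq|^2+|p'q|^2$. This is \eqref{eq-cn}, and the proof of Theorem \ref{thm-main} is complete. \qed

\section{Comments on the role of uniformity}

The initial modulus $\delta$ is used only once for a quantitative purpose, in Lemma \ref{lem-small}, and only to make the remainder in the iteration of \eqref{eq-doubling} disappear. This is why the constants of Section \ref{sec-quad} do not depend on it. In the end, every monotone modulus of uniform convexity of a Ptolemy space can be replaced by the modulus $\eps^2/8$ of $\CAT(0)$ spaces \cite{Leu07}. In particular, for bounded Ptolemy domains satisfying any condition of Theorem \ref{thm-main}, the rate of convergence for the Lion-Man game from \cite{KLN} can be computed from the moduli given there for $\CAT(0)$ spaces.

Some hypothesis is needed, in view of the examples of \cite{FLS07}. Theorem \ref{thm-main} shows that their defect is present in every example: each geodesic Ptolemy space that is not $\CAT(0)$ has a blow-up in which two points are joined by different geodesics. The proof gives more. Such a blow-up exists at every midpoint $x$ at which \eqref{eq-cn} fails.

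Scale invariance enters through \eqref{eq-doubling}, which bounds the convexity of a triangle from below in terms of much smaller triangles. For this reason the argument does not cover moduli that degenerate as the scale tends to zero, and these are all that compactness provides. The question whether every proper geodesic Ptolemy space is $\CAT(0)$ is therefore not answered here. By Theorem \ref{thm-main}, it is equivalent to asking whether the uniqueness of geodesics in such a space, proved in \cite{FLS07}, passes to its blow-ups.

\end{document}
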